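\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Obj}{\mathrm{Obj}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\NAE}{\mathrm{NAE}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Near-Optimal Approximation Schemes for the Gale-Berlekamp Game and Fragile Minimization Problems of Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate the $m\times m$ Gale-Berlekamp Switching Game within $1+\eps$ in time $O(m/\eps^2)+2^{O(1/\eps^2)}$, which is sublinear in the input size. For fragile MIN-$k$CSPs of any density $\delta$ we obtain time $O(n^k)+2^{O(1/(\delta\eps^2))}$, where the scheme of Karpinski and Schudy has exponent $1/(\delta^4\eps^2)$. In both bounds the first term is optimal. The exponent of the second cannot be improved polynomially unless 3SAT with $N$ clauses can be solved in time $2^{N^{1-\Omega(1)}}$. For correlation clustering with $d$ clusters we lower the exponent from $d^6/\eps^2$ to $d\log^2 d/\eps^2$. All three algorithms rest on one annealing process, whose probability of reaching a near-optimal assignment we bound for general MIN-$k$CSPs.
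\end{abstract}

\section{Introduction}

An instance of the Gale-Berlekamp Switching Game (GB Game) is a matrix $M\in\{\pm1\}^{m\times m}$, thought of as a board of lightbulbs with a switch for each row and column. The goal is to find $x,y\in\{\pm1\}^m$ such that $M$ and $xy^T$ differ in as few entries as possible. The problem is NP-hard \cite{RV08}. Karpinski and Schudy \cite{KS} approximated it within $1+\eps$ in time $O(m^2)+2^{O(1/\eps^2)}$.

Approximating the optimal \emph{value} requires reading $\Omega(m^2)$ entries, since cost 0 must be told apart from cost 1. We show that a near-optimal \emph{solution} can be found much faster. Throughout, $0<\eps\le1$, and algorithms are randomized, have random access to the input, and output an assignment that meets the guarantee with probability at least $2/3$.

\begin{theorem}\label{thm:GB}
The GB Game can be approximated within $1+\eps$ in time $O(m/\eps^2)+2^{O(1/\eps^2)}$. For $\eps\le1/10$, every $(1+\eps)$-approximation algorithm reads $\Omega(\min\{m/\eps^2,m^2\})$ entries in the worst case.
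\end{theorem}

In a MIN-$k$CSP we assign values from a domain $D$ to $n$ variables so as to violate as few as possible of a list of arity-$k$ constraints. Each set of $k$ variables carries at most $\lambda$ constraints. For now $k\ge2$, $|D|$ and $\lambda$ are constants. Following \cite{KS}, a constraint is \emph{fragile} if no two of its satisfying assignments differ in exactly one variable. We call an instance \emph{$\delta$-dense fragile} if every variable lies in at least $\delta\binom n{k-1}$ sets that carry a fragile constraint. Any other constraints may be arbitrary. The constraints of the GB Game, the Nearest Codeword Problem, Unique Games and MIN-$k$SAT are all fragile.

The general theorem of \cite{KS} gives time $O(n^k)+2^{O(1/\eps^2)}$ for constant $\delta$. With $\delta$ made explicit, that algorithm spends time $2^{O(1/(\delta^4\eps^2))}$ on its initial additive approximation and then makes $2^{\tilde O(1/\delta^2)}$ passes over the input. Our main theorem makes the exponent linear in $1/\delta$ and removes $\delta$ from the first term.

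\begin{theorem}\label{thm:fragile}
For every $\delta>0$, the $\delta$-dense fragile MIN-$k$CSPs can be approximated within $1+\eps$ in time $O(n^k)+2^{O(1/(\delta\eps^2))}$. The hidden constants depend only on $k$, $|D|$ and $\lambda$.
\end{theorem}

For fixed $\eps$ this is polynomial down to density $1/\log n$, compared with $(\log n)^{-1/4}$ before. It is $2^{o(n)}$ whenever $\delta=\omega(1/n)$. For $k=2$ that covers all instances whose minimum degree tends to infinity.

The term $O(n^k)$ is necessary for general fragile instances, even to find a solution (Section~\ref{sec:queries}). The next theorem shows that the powers of $\eps$ and $\delta$ in the exponent are also the right ones, unless 3SAT is much easier than is known.

\begin{theorem}\label{thm:hard}
Fix $k\ge2$ and $0<\alpha<1$. There is an absolute constant $\eps_0>0$ such that either of the following would give a randomized $2^{O(N^{1-\alpha/2})}$-time algorithm for 3SAT with $N$ clauses:
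\begin{enumerate}
\item approximating the GB Game within $1+\eps$ in time $m^{O(1)}2^{O((1/\eps^2)^{1-\alpha})}$;
\item approximating $\delta$-dense fragile Boolean MIN-$k$CSPs within $1+\eps_0$ in time $n^{O(1)}2^{O((1/\delta)^{1-\alpha})}$.
\end{enumerate}
\end{theorem}

We do not assume the Exponential Time Hypothesis, whose refutation was recently announced \cite{OAI26}. To our knowledge no $2^{N^{1-\Omega(1)}}$-time algorithm for 3SAT is known. Theorem~\ref{thm:hard} leaves room for subpolynomial savings in the exponent. In particular, we do not settle whether $2^{o(1/\eps^2)}$ is attainable.

Our method needs neither fragility nor a constant domain. Its runtime is governed by the harmonic mean, over the variables, of the cost of the second-best value at an optimum (Theorem~\ref{thm:soft}). This lets it handle clustering with no separate algorithm.

\begin{theorem}\label{thm:cc}
Correlation clustering with at most $d\ge2$ clusters can be approximated within $1+\eps$ in time $n^22^{O(d\log^2d/\eps^2)}$. For $h$-level hierarchical clustering with at most $d$ clusters the time is $n^22^{O(hd\log^2d/\eps^2)}$.
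\end{theorem}

The corresponding exponents in \cite{KS} are $d^6/\eps^2$ and $h^6d^6/\eps^2$.

\bigskip

Sections~\ref{sec:alg} and~\ref{sec:analysis} prove Theorem~\ref{thm:fragile}, and Section~\ref{sec:cc} proves Theorem~\ref{thm:cc}. The algorithm of Theorem~\ref{thm:GB} is in Sections~\ref{sec:GB} and~\ref{sec:GBanalysis}. The lower bounds are in Section~\ref{sec:lower}.

\subsection*{Related Work}

The first approximation schemes for dense minimization problems ran in time $n^{O(1/\eps^2)}$ \cite{AKK95,BFK03}. Giotis and Guruswami \cite{GG06} gave such a scheme for correlation clustering with fixed $d$. The linear-time schemes of \cite{KS} are the fastest we know of for the problems above. Ailon and Karnin \cite{AK12} obtained a scheme for correlation clustering with sublinear query complexity and polynomial runtime. For MIN-UNCUT, the spectral guarantee of Guruswami and Sinop \cite{GS11} yields a number of Lasserre rounds that is linear in $1/\delta$, with a higher power of $1/\eps$.

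More is known for \emph{additive} error $\eps n^k$, which gives no ratio when the optimum is small. Mathieu and Schudy \cite{MS08} achieved time $O(n^k)+2^{O(1/\eps^2)}$. Yaroslavtsev \cite{Yar14} improved this to $O(n/\eps^2)+2^{O(1/\eps^2)}$ and proved an $\Omega(n/\eps^2)$ query bound for MAX-CUT. Theorem~\ref{thm:GB} is a multiplicative counterpart of these two results. Fotakis, Lampis and Paschos \cite{FLP16} gave subexponential schemes for maximization problems of low density. Recently Bei and Wu \cite{BW26} and Bender and Krauthgamer \cite{BK26} showed that a sample of $O(1/\eps^2)$ variables suffices for additive estimation. Like us, Bei and Wu write the difference of two objective values as a linear function of the difference of the solutions.

Golowich \cite{Gol26} proved a conditional lower bound with a nearly quadratic power of $1/\eps$ for free games, which are dense CSPs over large domains. Our reduction produces Boolean instances. It embeds $\ell_2$ into $\ell_1$, a device used for lattice problems by Regev and Rosen \cite{RR06}.

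Our process is a form of smooth fictitious play \cite{FL95}, and its analysis starts from the usual small-loss bound for exponential weights \cite{FS97}. Charging an entropy term to the learner's own loss is a known technique in online learning; see for example \cite{ITH22}. Bounding a success probability by the information needed to steer an algorithm to a solution is in the spirit of \cite{PPZ97}.

\section{Annealing Algorithm}\label{sec:alg}

\subsection{Intuition}

Let each variable keep a probability distribution over $D$. In each step we pick $k-1$ random variables and draw their values from their current distributions. Every other variable then moves weight away from the values that conflict with this sample. Old samples are gradually discounted.

Imagine a guide who knows an optimal assignment $x^*$ and overwrites some of the sampled values by the optimal ones. If the overwritten subset is chosen suitably, the expected regrets of the variables against $x^*$ add up to roughly the current cost minus the optimal cost. A regret bound therefore drives the cost down. Such a bound usually has an additive error, which comes from the entropies of the distributions. Fragility makes an undecided variable suffer losses, and a small fraction of those losses pays for its entropy.

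The guide's help also becomes cheaper over time, because a variable that is nearly sure of its optimal value would have drawn that value anyway. We show that the guide supplies only $O(1/(\delta\eps^2))$ bits of information in total, even though the number of steps may grow with $n$. So the process succeeds \emph{without} a guide with probability $2^{-O(1/(\delta\eps^2))}$, and we simply repeat it.

\subsection{Model}

Let $V$ be the set of $n\ge k$ variables, let $q=|D|\ge2$, and let $\nu=\binom n{k-1}$. As in \cite{KS}, each $I\in\binom Vk$ has a cost function $p_I:D^I\to[0,1]$, and we minimize $\Obj(x)=\sum_Ip_I(x)$. For a list of constraints, $p_I$ is the number of violated constraints on $I$ divided by $\lambda$. For a product distribution $\mu$ we write $\Obj(\mu)=\E_{x\sim\mu}\Obj(x)$. Let $b(x,v,i)$ be the sum of $p_I$ over the sets $I\ni v$, evaluated at $x$ with the value of $v$ changed to $i$.

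Logarithms are natural and $H$ denotes entropy. Table lookups, arithmetic operations (including $\exp$) and drawing a random number take unit time.

\begin{definition}
Given an optimal assignment $x^*$, let $\delta_v=\min_{j\ne x^*_v}b(x^*,v,j)/\nu$. An instance is \emph{$\sigma$-soft} if $\frac1n\sum_v1/\delta_v\le\sigma$ for some optimal $x^*$.
\end{definition}

Since $\delta_v\le1$, we always have $\sigma\ge1$. Optimality gives $b(x^*,v,j)\ge b(x^*,v,x^*_v)$, so
\begin{equation}\label{eq:margin}
\delta_v\ge\frac1{2\nu}\min_{j\ne x_v^*}\big(b(x^*,v,x^*_v)+b(x^*,v,j)\big).
\end{equation}
A fragile constraint on $v$ is violated by at least one of any two values of $v$. Hence a $\delta$-dense fragile instance has $\delta_v\ge\delta/(2\lambda)$ for all $v$.

\begin{theorem}\label{thm:soft}
Given $\sigma$, a $\sigma$-soft MIN-$k$CSP can be approximated within $1+\eps$ in time $n^k2^{O(\sigma\log^2q/\eps^2)}$. The hidden constant depends only on $k$.
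\end{theorem}

For example, by (\ref{eq:margin}) a Unique Games instance on any simple graph without isolated vertices is $\sigma$-soft with $\sigma=2\sum_v1/\deg(v)$. Instances that are ``fragile-dense'' in the weighted sense of \cite{KS} are $(2/\delta)$-soft.

\subsection{Algorithm}

Set
\[
\eta=\frac{\eps}{128k},\qquad K=\frac{8k\sigma\log^2(2q)}{\eta^2}.
\]
Algorithm~\ref{alg:trial} describes one trial, which takes time $O(qnT)$. A \emph{sweep up to $T_{\max}$} runs one trial for each of $T=2,4,8,\dots$, ending with the first $T\ge T_{\max}$. Our schemes run $2^{O(K)}$ independent sweeps and then select a good output.

\begin{algorithm}[ht]
\caption{One trial with horizon $T$}\label{alg:trial}
\begin{algorithmic}[1]
\STATE Let $\theta_{1,v}(i)=0$ for all $v\in V$ and $i\in D$.
\FOR{$t=1,\dots,T$}
\STATE Let $\mu_t$ be the product distribution with marginals $\mu_{t,v}(i)\propto\exp(-\theta_{t,v}(i))$.
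\STATE Draw $S$ uniformly from $\binom V{k-1}$.
\STATE Draw $z_u\sim\mu_{t,u}$ independently for $u\in S$.
\STATE For $v\notin S$ let $\ell_{t,v}(i)$ be the value of $p_{S\cup\{v\}}$ when $S$ is set to $z$ and $v$ to $i$. For $v\in S$ let $\ell_{t,v}=0$.
\STATE Let $\theta_{t+1,v}=\frac t{t+2}(\theta_{t,v}+\eta\ell_{t,v})$ for all $v$.
\ENDFOR
\STATE Draw $\tau$ uniformly from $\{T/2+1,\dots,T\}$ and return $x\sim\mu_\tau$.
\end{algorithmic}
\end{algorithm}

\section{Analysis of Algorithm~\ref{alg:trial}}\label{sec:analysis}

\subsection{Approximation}

Fix an optimal $x^*$ that witnesses $\sigma$-softness. We track the nonnegative quantities
\[
\phi_{t,v}=-\log\mu_{t,v}(x^*_v),\qquad \Phi_t=\sum_v\phi_{t,v},\qquad e_{t,v}=1-\mu_{t,v}(x^*_v),\qquad G_t=\Obj(\mu_t)-\OPT.
\]
We use the Gibbs inequality: for every $\theta\in\mathbb R^D$ and every distribution $\pi$ on $D$,
\begin{equation}\label{eq:gibbs}
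H(\pi)-\ip\theta\pi\le\log\sum_ie^{-\theta(i)},
\end{equation}
with equality when $\pi\propto e^{-\theta}$. The first lemma is deterministic.

\begin{lemma}\label{lem:regret}
For every $v$ and every sequence of losses $\ell_{t,v}\in[0,1]^D$,
\[
\sum_{t=1}^T\phi_{t,v}\le\sum_{t=1}^T\Big[\eta t\big(\ell_{t,v}(x_v^*)-(1-\eta)\ip{\ell_{t,v}}{\mu_{t,v}}\big)+2H(\mu_{t,v})\Big].
\]
\end{lemma}

\begin{proof}
Drop the subscript $v$ and let $a=x_v^*$. Define $\phi(\theta)=\theta(a)+\log\sum_ie^{-\theta(i)}\ge0$, so that $\phi_t=\phi(\theta_t)$. Let $\tilde\theta_t=\theta_t+\eta\ell_t$, $\tilde\theta_0=0$ and $\tilde\phi_t=\phi(\tilde\theta_t)$. Since $e^{-\eta y}\le1-\eta(1-\eta)y$ for $y\in[0,1]$,
\begin{equation}\label{eq:step}
\tilde\phi_t-\phi_t=\eta\ell_t(a)+\log\sum_i\mu_t(i)e^{-\eta\ell_t(i)}\le\eta\big(\ell_t(a)-(1-\eta)\ip{\ell_t}{\mu_t}\big).
\end{equation}
We have $\theta_t=c\,\tilde\theta_{t-1}$ with $c=\frac{t-1}{t+1}$. Using (\ref{eq:gibbs}) first as an equality and then as an inequality,
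\[
\phi_t=c\big(\tilde\theta_{t-1}(a)+H(\mu_t)-\ip{\tilde\theta_{t-1}}{\mu_t}\big)+(1-c)H(\mu_t)\le c\,\tilde\phi_{t-1}+(1-c)H(\mu_t).
\]
Multiply by $t+1$ and rearrange:
\[
\phi_t\le\big[(t-1)\tilde\phi_{t-1}-t\tilde\phi_t\big]+t(\tilde\phi_t-\phi_t)+2H(\mu_t).
\]
The bracketed terms sum to $-T\tilde\phi_T\le0$, and (\ref{eq:step}) finishes the proof.
\end{proof}

Let $\rho=1-2\eta$ and $Z=\sum_{j=0}^{k-1}\rho^j$. Then $\rho^k\ge1-2k\eta\ge1/2$, so $k/2\le Z\le k$.

\begin{definition}
The \emph{guided trial} is Algorithm~\ref{alg:trial} with line 5 changed as follows. Draw $J\in\{0,\dots,k-1\}$ with $\Pr[J=j]=\rho^j/Z$, and draw a uniform $J$-element subset $A\subseteq S$. Draw $z_u\sim\mu_{t,u}$ independently for $u\in A$, and set $z_u=x^*_u$ for $u\in S\setminus A$.
\end{definition}

In the rest of this subsection, expectations refer to the guided trial, and $\E_t$ conditions on the steps before $t$.

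\begin{lemma}\label{lem:hybrid}
For every $t$,
\begin{align}
\E_t\sum_v\big(\ell_{t,v}(x^*_v)-\rho\ip{\ell_{t,v}}{\mu_{t,v}}\big)&\le\frac{4k\eta\,\OPT-G_t/2}{\nu},\label{eq:hybrid}\\
\E_t\ip{\ell_{t,v}}{\mu_{t,v}}&\ge\frac{\delta_ve_{t,v}}k\qquad\text{for every }v.\label{eq:loss}
\end{align}
\end{lemma}

\begin{proof}
Let $F_j$ be the sum over $I$ of the expected value of $p_I$ when a uniform $j$-subset of $I$ is drawn from $\mu_t$ and the rest of $I$ follows $x^*$. Thus $F_0=\OPT$ and $F_k=\OPT+G_t$.

Each $I$ arises as $S\cup\{v\}$ in $k$ ways. If $v$ is uniform in $I$ and $A$ is a uniform $j$-subset of $I\setminus\{v\}$, then $A$ and $A\cup\{v\}$ are uniform subsets of $I$ of sizes $j$ and $j+1$. So given $J=j$, the sum $\sum_v\ell_{t,v}(x_v^*)$ has mean $kF_j/\nu$, and $\sum_v\ip{\ell_{t,v}}{\mu_{t,v}}$ has mean $kF_{j+1}/\nu$. The left side of (\ref{eq:hybrid}) therefore equals
\[
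\frac k{Z\nu}\sum_{j=0}^{k-1}\rho^j(F_j-\rho F_{j+1})=\frac k{Z\nu}(F_0-\rho^kF_k)=\frac k{Z\nu}\big((1-\rho^k)\OPT-\rho^kG_t\big).
\]
The bounds on $\rho^k$ and $Z$ give (\ref{eq:hybrid}).

With probability $1/Z\ge1/k$ we have $J=0$. In that case $\ell_{t,v}(i)$ has mean $b(x^*,v,i)/\nu$, which is at least $\delta_v$ for $i\ne x_v^*$. Losses are nonnegative, so (\ref{eq:loss}) follows.
\end{proof}

The next inequality bounds three things at once: the information supplied by the guide, the excess cost, and the distance to $x^*$.

\begin{lemma}\label{lem:main}
Let $B_T=4k\eta^2T^2\,\OPT/\nu$. Then
\[
\E\sum_{t=1}^T\Big[\Phi_t+\frac{\eta t}{2\nu}G_t+\frac{\eta^2t}{2k}\sum_v\delta_ve_{t,v}\Big]\le nK+B_T.
\]
\end{lemma}

\begin{proof}
Sum Lemma~\ref{lem:regret} over $v$, write $1-\eta=\rho+\eta$, and apply Lemma~\ref{lem:hybrid}. As $\sum_{t\le T}t\le T^2$, we get
\begin{equation}\label{eq:pre}
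\E\sum_{t=1}^T\Big[\Phi_t+\frac{\eta t}{2\nu}G_t+\frac{\eta^2t}{k}\sum_v\delta_ve_{t,v}\Big]\le B_T+\E\sum_{t=1}^T\sum_v2H(\mu_{t,v}).
\end{equation}
Let $s_v=\eta^2\delta_v/(4k)$. Apply (\ref{eq:gibbs}) with $\theta$ equal to $0$ at $x_v^*$ and to $s_vt$ elsewhere:
\[
2H(\mu_{t,v})\le\frac{\eta^2t}{2k}\delta_ve_{t,v}+2\log\big(1+q\exp(-s_vt)\big).
\]
The first term cancels half of the last term on the left of (\ref{eq:pre}). For the second, splitting the integral at $\log q$ shows
\[
\int_0^\infty\log(1+qe^{-y})\,dy\le\int_0^{\log q}(\log(2q)-y)\,dy+1\le\log^2(2q).
\]
The integrand is decreasing, so the second terms sum over $t$ and $v$ to at most $\sum_v2\log^2(2q)/s_v\le nK$.
\end{proof}

We now remove the guide. For distributions $P,Q$ and an event $\mathcal E$, data processing for relative entropy gives
\begin{equation}\label{eq:measure}
Q(\mathcal E)\log\frac1{P(\mathcal E)}\le\KL(Q\|P)+\log2.
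\end{equation}
Let $T^*$ be the least power of two with $B_{T^*}\ge nK$, and let $T^*=\infty$ if $\OPT=0$. Since $\OPT\le\binom nk\le n\nu/k$, we have $B_2<nK$. Hence $T^*\ge4$, and $B_T\le4nK$ for all $T\le T^*$.

\begin{lemma}\label{lem:success}
Let $T$ be a power of two with $2\le T\le T^*$. In the unguided Algorithm~\ref{alg:trial}, each of the following events has probability at least $2^{-O(K)}$ under the stated condition.
\begin{enumerate}
\item[(a)] $\Obj(x)\le(1+\eps)\OPT$, if $T=T^*$. The same holds with $\mu_\tau$ in place of $x$.
\item[(b)] $x=x^*$, if $T\ge4K\sqrt n$ and $\delta_v\ge1/\sigma$ for all $v$.
\item[(c)] $x=x^*$, if $T\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the unguided and guided laws of the record consisting of all pairs $(S,z)$, the time $\tau$ and the output $x$. Condition on the first $t-1$ pairs and on the set $S$ of step $t$. For fixed $A$, the guided law of $z$ has relative entropy $\sum_{u\in S\setminus A}\phi_{t,u}$ with respect to the unguided law. By convexity, the mixture over $A$ has relative entropy at most $\sum_{u\in S}\phi_{t,u}$. All other conditional laws agree. The chain rule and Lemma~\ref{lem:main} give
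\[
\KL(Q\|P)\le\frac{k-1}n\,\E\sum_{t=1}^T\Phi_t\le5kK.
\]
By (\ref{eq:measure}), an event of guided probability at least $1/2$ has unguided probability at least $2^{-O(K)}$. Note also that $\E\sum_{t\le T}tX_t\ge(T^2/4)\,\E X_\tau$ for nonnegative $X_1,\dots,X_T$ independent of $\tau$.

(a) Here $nK\le B_T$, so Lemma~\ref{lem:main} gives
\[
\E G_\tau\le\frac{8\nu}{\eta T^2}\cdot2B_T=64k\eta\,\OPT=\frac\eps2\OPT.
\]
Both $G_\tau$ and $\Obj(x)-\OPT$ are nonnegative and have mean $\E G_\tau$. Apply Markov's inequality.

(b) By Lemma~\ref{lem:main},
\[
Q(x\ne x^*)\le\E\sum_ve_{\tau,v}\le\frac{8k\sigma}{\eta^2T^2}\cdot5nK\le\frac{5nK^2}{T^2}<\frac12.
\]

(c) Let $Q'$ be the law of the guided trial that always outputs $x^*$. Then $\KL(Q'\|P)\le5kK+\E\Phi_\tau$, and $\E\Phi_\tau\le5nK/(T/2)\le10K$. Apply (\ref{eq:measure}) to $Q'$.
\end{proof}

A sweep up to $n$ contains a trial to which (a) or (c) applies. If all $\delta_v\ge1/\sigma$, a sweep up to $4K\sqrt n$ contains a trial to which (a) or (b) applies. In either case $2^{O(K)}$ sweeps produce a list of \emph{candidates} that contains a $(1+\eps)$-approximation with probability at least $0.99$.

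\subsection{Runtime}

Evaluating each candidate separately would be too slow, so we evaluate many in one pass. Given a list of assignments, the \emph{type} of a variable is the sequence of values it takes in them.

\begin{lemma}\label{lem:types}
If a list of $R$ assignments has $g$ types, all $R$ costs can be computed in time $O(q^kn^k+Rqn+Rg^k)$.
\end{lemma}

\begin{proof}
Find the types by radix sort. Keep a table of size $q^k$ for each of the $g^k\le n^k$ tuples of types. For each $I=\{v_1<\dots<v_k\}$, add $p_I$ to the table indexed by the types of $v_1,\dots,v_k$. The cost of an assignment in the list is then a sum of one entry from each table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
A sweep up to $n$ takes time $O(qn^2)$ and yields $O(\log n)$ candidates. Split them into $O(\log q)$ batches of size at most $\lceil\frac12\log_qn\rceil$. A batch has at most $q\sqrt n$ types, so Lemma~\ref{lem:types} evaluates it in time $O(q^kn^k)$. Return the best candidate from $2^{O(K)}$ sweeps. The powers of $q$ are absorbed in $2^{O(K)}$.
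\end{proof}

For Theorem~\ref{thm:fragile} we can afford only a constant number of passes. Expensive candidates can be compared by sampling, and fragility forces the cheap ones to have few types.

\begin{proof}[Proof of Theorem~\ref{thm:fragile}]
It suffices to achieve ratio $1+O(\eps)$ for $\eps\le1/2$. Take $\sigma=2\lambda/\delta$, so that $K=\Theta(1/(\delta\eps^2))$. The sweeps up to $4K\sqrt n$ give $R=2^{O(K)}\log n$ candidates in time $O(RKn^{3/2})$.

Let $C$ be a large constant. If $n\le2^{CK}$, evaluate every candidate directly; the total time is $2^{O(K)}$. Otherwise $n$ is large and $R,K\le n^{0.1}$. In particular $1/\delta$ and $1/\eps^2$ are at most $n^{0.1}$, and the sweeps take time $O(n^{1.7})$.

Let $\Lambda=n^{k-1.5}$. Estimate the cost of each candidate $x$ from $\lceil n^{1.8}\rceil$ random sets $I$, in total time $O(n^{1.9})$. By the Chernoff bound, the error exceeds $\eps\max\{\Obj(x),\Lambda\}$ with probability at most $2\exp(-\eps^2n^{0.3}/3)$. By a union bound we may assume that this happens for no candidate. If all estimates exceed $2\Lambda$, then all costs exceed $\Lambda$. We return the candidate with the least estimate and lose a factor of at most $(1+\eps)/(1-\eps)$.

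Otherwise the best candidate costs at most $4\Lambda$. Keep the candidates with estimate at most $6\Lambda$. They include the best one, and each costs at most $12\Lambda$. Together they violate at most $12\lambda R\Lambda=O(n^{k-1.4})$ constraints, which is less than $\delta\nu/2=\Omega(n^{k-1.1})$.

Say that $S\in\binom V{k-1}$ \emph{pins} $v$ if $S\cup\{v\}$ carries a fragile constraint satisfied by all kept candidates. Each $v$ is pinned by at least a $\delta/2$ fraction of the sets $S$. A random choice shows that some family of $O(\log n/\delta)$ sets pins every variable. By fragility, the type of $v$ is determined by a set $S$ that pins it together with the truth table of the constraint, written with $v$ last. So the kept candidates have at most $2^{q^k}\cdot O(\log n/\delta)\le n^{0.2}$ types. Lemma~\ref{lem:types} computes all their costs in time $O(n^k)$, and we return the best.
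\end{proof}

\section{Correlation Clustering and Hierarchical Clustering}\label{sec:cc}

We use the formulation of \cite{AC05,KS}. The input gives a number $F(u,v)\in\{0,\dots,h\}$ for each pair of objects. A solution consists of a rooted tree, the \emph{trunk}, with at most $d$ leaves, all at depth $h$, and an assignment $x$ of the objects to these leaves, the \emph{clusters}. Let $f(i,j)$ be the height of the lowest common ancestor of clusters $i$ and $j$. The pair $\{u,v\}$ costs $|F(u,v)-f(x_u,x_v)|/h$. Correlation clustering is the case $h=1$. For a fixed trunk the problem is a MIN-2CSP with $q\le d$.

\begin{lemma}\label{lem:ccsoft}
Take an optimal solution and prune its trunk so that no cluster is empty. If at least two clusters remain, the MIN-2CSP of this trunk is $2hd$-soft.
\end{lemma}

\begin{proof}
Let $x^*$ be the optimal assignment and $C_i$ the set of objects in cluster $i$. Take $v\in C_i$ and $j\ne i$. For every $u\in(C_i\cup C_j)\setminus\{v\}$, moving $v$ from $i$ to $j$ changes $f(x_u^*,x_v)$ by at least 1. So the costs of $\{u,v\}$ before and after the move add up to at least $1/h$. Since $C_j$ is nonempty, there are at least $|C_i|$ such $u$, and (\ref{eq:margin}) gives $\delta_v\ge|C_i|/(2hn)$. Each cluster therefore contributes at most $2h$ to $\frac1n\sum_v1/\delta_v$.
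\end{proof}

There are $d^{O(hd)}$ trunks, since each of the at most $hd$ non-root nodes has at most $d$ possible parents. The trunk with one leaf is trivial. Applying Theorem~\ref{thm:soft} with $\sigma=2hd$ to every other trunk and keeping the best solution proves Theorem~\ref{thm:cc}.

\section{Sublinear Gale-Berlekamp Algorithm}\label{sec:GB}

\subsection{Intuition}

The proof of Theorem~\ref{thm:fragile} reads the whole input only to compare very cheap candidates. In the GB Game all cheap solutions are close to $x^*$ or to $-x^*$, and these two have equal cost. A single random row and column locate one of them approximately, as in the voting algorithm of \cite{MMMN23}.

We then follow the outline of \cite{KS}: fix the clear-cut variables and run an additive scheme on the rest. With a constant number of samples per variable, some clear-cut variables will be fixed wrongly. However, the expected number of mistakes is proportional to the optimal cost, so we can afford them.

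\subsection{Algorithm}

Let $V$ consist of the $m$ rows and $m$ columns. The \emph{neighbors} of a variable are the $m$ variables on the other side. For neighbors $u,v$ we write $M_{uv}=M_{vu}$ for their common entry, and their constraint is $x_ux_v=M_{uv}$.

We need the following additive scheme. The bound is due to Yaroslavtsev \cite{Yar14}. We derive it from Algorithm~\ref{alg:trial} because we use it with real-valued costs.

\begin{lemma}\label{lem:additive}
For a Boolean MIN-2CSP with $n\ge2$ variables, an assignment of cost at most $\OPT+\eps n^2$ can be found with probability $0.99$ in time $O(n/\eps^2)+2^{O(1/\eps^2)}$.
\end{lemma}

\begin{proof}
Replace each $p_I$ by $(1+p_I)/2$. Now $\delta_v\ge1/4$ and $\OPT\ge n^2/8$, so $K=O(1/\eps^2)$ and $T^*=O(\sqrt K/\eta)=O(1/\eps^2)$. Any marginal $\mu_{t,v}$ can be computed in time $O(t)$ from the earlier pairs $(S,z)$. Computing marginals only on demand, a trial produces a description of $\mu_\tau$ in time $O(T^2)$.

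Run $2^{O(K)}$ such sweeps up to $O(1/\eps^2)$. By Lemma~\ref{lem:success}(a), with probability $0.999$ one of the resulting distributions has cost at most $\OPT+\eps n^2$. With the same probability, $\mathrm{poly}(1/\eps)$ random pairs per distribution estimate all their costs within $\eps n^2$. Draw $x$ from the distribution with the least estimate, in time $O(n/\eps^2)$. By Markov's inequality, $\Obj(x)-\OPT=O(\eps n^2)$ with probability $0.999$. Finally rescale $\eps$.
\end{proof}

\begin{algorithm}[ht]
\caption{Sublinear scheme for the GB Game}\label{alg:GB}
\begin{algorithmic}[1]
\STATE Draw a row $i$ and a column $j$. Let $y_v=M_{iv}$ for columns $v$ and $y_u=M_{uj}M_{ij}$ for rows $u$.
\STATE Estimate $\Obj(y)/m^2$ within $10^{-4}$ from $O(1)$ random entries. If the estimate exceeds $2\cdot10^{-4}$, return the result of Lemma~\ref{lem:additive} on the whole instance.
\STATE For each $v$, draw $\lceil1/\eps\rceil$ independent neighbors $u$, each casting the vote $M_{uv}y_u$. If at least $3/4$ of the votes agree, fix $v$ to their value. Let $U$ be the set of unfixed variables.
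\STATE For $v\in U$ and $a=\pm1$, let $c_v(a)$ be the number of constraints between $v$ and fixed variables that are violated when $x_v=a$. Compute the usual unbiased estimate $\hat c_v(a)\in[0,m]$ from $\lceil1/\eps^2\rceil$ random neighbors.
\STATE Let $\Psi(w)$ be $\sum_{v\in U}\hat c_v(w_v)$ plus the number of constraints inside $U$ violated by $w\in\{\pm1\}^U$. Minimize $\Psi$ up to additive error $8\eps m|U|$, and return $w$ together with the fixed values.
\end{algorithmic}
\end{algorithm}

\section{Analysis of Algorithm~\ref{alg:GB}}\label{sec:GBanalysis}

\subsection{Runtime}

Apart from the call to Lemma~\ref{lem:additive}, lines 1--4 take time $O(m/\eps^2)$. Line 5 is trivial if $|U|\le1$. Otherwise let $\chi_{uv}(w)$ indicate that $u,v$ are neighbors whose constraint $w$ violates, and put
\[
p_{\{u,v\}}(w)=\frac{(|U|-1)\chi_{uv}(w)+\hat c_u(w_u)+\hat c_v(w_v)}{4m}\in[0,1].
\]
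These costs can be evaluated in constant time, and their sum over the pairs in $U$ is $(|U|-1)\Psi(w)/(4m)$. So Lemma~\ref{lem:additive} minimizes $\Psi$ up to $4m\eps|U|^2/(|U|-1)\le8\eps m|U|$. The total time is $O(m/\eps^2)+2^{O(1/\eps^2)}$.

\subsection{Approximation}

Write $\OPT=\gamma m^2$. Let $r_v$ be the fraction of the constraints on $v$ that $x^*$ violates. Then $r_v\le1/2$ by optimality, and $r_v$ has average $\gamma$ on each side. Negating $x^*$ changes none of this, so we may assume $x^*_i=1$ for the row $i$ drawn in line 1.

\begin{lemma}\label{lem:pivot}
With probability at least $0.97$, $y$ differs from $x^*$ on at most $100\gamma m$ variables of each side.
\end{lemma}

\begin{proof}
We may assume $\gamma\le0.01$. With probability at least $0.97$ we have $r_i,r_j\le100\gamma$ and $x^*$ satisfies the constraint on $i,j$. Then $x_j^*=M_{ij}$, so $y$ is wrong on exactly $r_im$ columns and $r_jm$ rows.
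\end{proof}

Assume this event, and assume that the estimate in line 2 is accurate, which has probability $0.99$. Then $\gamma m^2\le\Obj(y)\le201\gamma m^2$. If the algorithm returns in line 2, then $\gamma=\Omega(1)$ and the additive error is $O(\eps\,\OPT)$. From now on suppose it does not, so $\gamma\le3\cdot10^{-4}$.

\begin{lemma}\label{lem:votes}
With probability at least $0.98$, $|U|=O(\gamma m)$ and only $O(\eps\gamma m)$ variables are fixed to a value different from that in $x^*$.
\end{lemma}

\begin{proof}
A vote for $v$ differs from $x^*_v$ with some probability $\pi_v\le r_v+100\gamma\le0.6$. If $v\in U$, more than a quarter of its votes are wrong. By Markov's inequality this has probability at most $4\pi_v$. The fraction of wrong votes has variance at most $\eps\pi_v$. By Chebyshev's inequality it reaches $3/4$ with probability at most $\eps\pi_v/0.15^2$. Since $\sum_v\pi_v\le202\gamma m$, two more applications of Markov's inequality give the lemma.
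\end{proof}

Changing one variable changes the cost by at most $m$. So the fixed values have a completion of cost at most $\OPT+O(\eps\gamma m^2)$. Next, $\E|\hat c_v(a)-c_v(a)|\le\eps m$, so with probability $0.99$ these errors sum to $O(\eps m|U|)$. In that case, for every $w$, the cost of the completion $w$ equals $\Psi(w)$ plus a constant independent of $w$, up to an error of $O(\eps m|U|)$. The output therefore costs
\[
\OPT+O(\eps\gamma m^2)+O(\eps m|U|)=(1+O(\eps))\OPT.
\]
The failure probabilities add up to less than $0.1$. Rescaling $\eps$ proves the upper bound in Theorem~\ref{thm:GB}.

\section{Lower Bounds}\label{sec:lower}

\subsection{Queries}\label{sec:queries}

To see that Theorem~\ref{thm:fragile} needs its first term, put the fragile constraint ``all equal'' on every $k$-set of Boolean variables. On one random set, replace it by the fragile constraint ``all equal to $a$'', for a random bit $a$. The only assignment of cost zero is the constant $a$, and learning $a$ takes $\Omega(n^k)$ queries.

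\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:GB}]
Let $m$ be large and $\beta=10\max\{\eps,m^{-1/2}\}\le1$. Draw $\xi\in\{\pm1\}^m$ uniformly, and then draw the entries $M_{ij}$ independently with mean $\beta\xi_i$. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ all $x,y\in\{\pm1\}^m$ satisfy
\[
\big|x^TMy-\beta\ip x\xi\ip y{\mathbf 1}\big|\le2m^{3/2}.
\]
The cost of $(x,y)$ is $(m^2-x^TMy)/2$, and $\OPT\le m^2/2$. A $(1+\eps)$-approximation therefore maximizes $x^TMy$ up to $\eps m^2$. Comparing it with $(\xi,\mathbf 1)$ gives
\[
\beta m|\ip x\xi|\ge\beta m^2-4m^{3/2}-\eps m^2\ge\beta m^2/2.
\]
So the output satisfies $|\ip x\xi|\ge m/2$ with probability at least $1/2$. For independent $x$ and $\xi$ this event has probability at most $2e^{-m/8}$. By (\ref{eq:measure}), the mutual information between $x$ and $\xi$ is $\Omega(m)$.

Given the algorithm's coins and the earlier answers, a new entry carries at most $\log2-H(\frac{1+\beta}2,\frac{1-\beta}2)\le\beta^2$ information about $\xi$. Hence $\Omega(m/\beta^2)$ entries must be read.
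\end{proof}

\subsection{Reduction from 3SAT}

A not-all-equal clause $\NAE(l_1,l_2,l_3)$ is satisfied unless its three literals have the same value. Repeated literals are allowed. We use the following standard form of the quasi-linear PCP theorem.

\begin{theorem}[\cite{Din07,PY91}]\label{thm:pcp}
There are constants $\Delta,\zeta>0$ and a polynomial-time reduction from 3SAT with $N$ clauses to systems of $N\,\mathrm{polylog}\,N$ not-all-equal clauses in which each variable occurs at most $\Delta$ times. Satisfiable formulas map to satisfiable systems. Unsatisfiable formulas map to systems in which every assignment violates at least a $\zeta$ fraction of the clauses.
\end{theorem}

Dinur's theorem gives this size and gap for 3SAT. Replace each clause $a\vee b\vee c$ by $\NAE(a,b,w)$ and $\NAE(\neg w,c,z)$, where $w$ is new and $z$ is shared by all clauses. The expander replacement of \cite{PY91} then bounds the occurrences, with $u=v$ written as $\NAE(u,\neg v,\neg v)$.

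\begin{lemma}\label{lem:reduction}
Given such a system with $N'=gr$ clauses, one can construct in randomized polynomial time a $\frac1{2g}$-dense instance with constraints $x_uy_v=M_{uv}$ and the following property. With probability $0.99$, any approximation within $1+\zeta/(25\Delta\sqrt r)$ reveals which case of Theorem~\ref{thm:pcp} holds. If $g=1$, the instance is a GB Game.
\end{lemma}

\begin{proof}
Use truth values $\pm1$. To a clause with literals $l_1,l_2,l_3$ associate the linear forms
\[
(l_1-l_2)/2,\qquad(l_2-l_3)/2,\qquad(l_3-l_1)/2.
\]
If the clause is satisfied, two of them are $\pm1$ and one is 0. Otherwise all are 0.

Split the clauses into $g$ groups of $r$. Let $V_a$ be the set of variables of group $a$, padded with new dummy variables to size $3r$. Let $A_a$ be the $3r\times3r$ matrix of the forms of group $a$. Each of its columns has absolute sum at most $\Delta$. If an assignment $w$ satisfies $s_a(w)$ clauses of the group and $\xi\in\{\pm1\}^{3r}$ is uniform, then $\E|\ip\xi{A_aw}|=\kappa(s_a(w))$, where
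\[
\kappa(s)=\E|\xi_1+\dots+\xi_{2s}|=2s\binom{2s}s4^{-s}.
\]
For $0\le s<r$ we have
\begin{equation}\label{eq:kappa}
\kappa(s+1)-\kappa(s)=\binom{2s}s4^{-s}\ge\binom{2r}r4^{-r}\ge\frac1{2\sqrt r}.
\end{equation}

\emph{Construction.} Let $L=Cr$ for a large integer constant $C$. Create $L$ columns for each variable and $3rL$ rows for each group. For each row $u$ of group $a$, draw an independent uniform $\xi_u\in\{\pm1\}^{3r}$. For each column $v$ belonging to a variable $i\in V_a$, let $W_{uv}=(A_a^T\xi_u)_i/\Delta\in[-1,1]$, and draw $M_{uv}\in\{\pm1\}$ independently with mean $W_{uv}$. All other pairs carry no constraint, and for them we set $W_{uv}=M_{uv}=0$.

There are $n\le6N'L$ rows and columns, and $E=9N'rL^2$ constraints. Each row and column is in at least $3rL\ge n/(2g)$ constraints. For $g=1$ the matrix is square and has no zero entries. The cost of $(x,y)$ is $(E-x^TMy)/2$.

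\emph{Value.} The function $\max_xx^TWy=\sum_u|(Wy)_u|$ is convex in the averages of $y$ over the copies of each variable. So it has a maximizer in which all copies agree, and
\[
\max_{x,y}x^TWy=\max_w\frac L\Delta\sum_a\sum_{u\text{ in group }a}|\ip{\xi_u}{A_aw}|.
\]
For fixed $w$ this is a sum of $3N'L$ independent terms in $[0,2rL]$. There are at most $2^{3N'}$ assignments $w$. By Hoeffding's inequality, with probability $0.995$ all these sums are within $O(rN'L^{3/2})$ of their means. In the same way, with probability $0.995$ all $x,y$ satisfy $|x^T(M-W)y|=O(\sqrt{nE})=O(\sqrt rN'L^{3/2})$. Thus
\[
\max_{x,y}x^TMy=\frac{3rL^2}\Delta\max_w\sum_a\kappa(s_a(w))\pm O(rN'L^{3/2}).
\]
In the satisfiable case the main term is the known number $3rL^2g\kappa(r)/\Delta$. In the other case, (\ref{eq:kappa}) shows that it is smaller by at least $\Gamma=3\zeta N'\sqrt rL^2/(2\Delta)$. For large $C$ the error term is at most $\Gamma/4$. So the optimal costs in the two cases lie on opposite sides of a known interval of length $\Gamma/4=\zeta E/(24\Delta\sqrt r)$. As all costs are at most $E$, the lemma follows.
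\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Every factorization $N'=gr$ in Lemma~\ref{lem:reduction} gives $1/(\delta\eps^2)=O(N')$. For the first statement take $g=1$. For the second, with $k=2$, take $r=1$ and $\eps_0=\zeta/(25\Delta)$. In both cases the assumed algorithm decides 3SAT in time $2^{O((N\,\mathrm{polylog}\,N)^{1-\alpha})}\le2^{O(N^{1-\alpha/2})}$.

For $k>2$, add $n$ new variables. Replace each constraint by its conjunctions with ``$z_1=\dots=z_{k-2}=1$'', one for each set of $k-2$ new variables. The new instance is $\Omega(\delta)$-dense fragile. Setting all new variables to 1 never increases the cost, and the cost is then $\binom n{k-2}$ times the original cost. So approximation ratios are preserved.
\end{proof}

\end{document}
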